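\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{heuristic}[theorem]{Heuristic}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Av}{Av}

\begin{document}
\title{On class numbers of random number fields}
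\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bartel and Lenstra disproved the Cohen--Lenstra--Martinet heuristics for cyclic
fields of degrees $4$ and $58$. We disprove them for every non-trivial Galois
group that is abelian or a $2$-group, over a suitable base field, and over every
base field, for a suitable group. For $2$-groups the obstruction is of a new
kind, and it applies to the corrected heuristic of Bartel--Johnston--Lenstra as
well: moments of the odd part of the class number that are predicted to be
finite, often including the mean, are infinite.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\noindent
Given a number field $K$ and a finite group $G$, the heuristics of
Cohen--Lenstra and Cohen--Martinet \cite{CL,CM} predict how the class groups of
Galois extensions of $K$ with group $G$ are distributed. Bartel and Lenstra
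\cite{BL} found two obstructions to these predictions. In this paper we exhibit
a third, which applies to all non-trivial $2$-groups, and we extend their second
disproof to all abelian groups that are not elementary abelian.

The first obstruction, \cite[Theorem 1.1]{BL}, restricts the class of the class
group in a Grothendieck group. It yields a counterexample with $G$ cyclic of
order $58$. Bartel, Johnston, and Lenstra \cite{BJL} obtained from the same
phenomenon counterexamples with non-abelian groups of order $2^pp$, and proposed
a corrected heuristic that covers almost all prime numbers at once. The second
obstruction, \cite[Theorem 1.2]{BL}, is that a fixed subfield may occur with
positive probability when fields are enumerated by discriminant. Together with a
numerical computation, it yields a counterexample with $G$ cyclic of order $4$.
The remedy adopted in \cite{BL,BJL} is to replace the norm $\Delta_{F/K}$ of the
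relative discriminant by the norm $c_{F/K}$ of the product of the ramified
primes. Neither obstruction is present when $G$ is an elementary abelian
$2$-group.

Let $u$ be the number of infinite places of $K$. By a \emph{$G$-extension} of
$K$ we shall mean a Galois extension $F/K$ inside a fixed algebraic closure, in
which all infinite places split completely, together with an isomorphism
$\Gal(F/K)\cong G$. We write $h_F$ for the class number of $F$. If $G$ is a
$2$-group, let $h'_{F/K}$ be the odd part of $h_F/h_K$. As we recall in Section
\ref{sec:heur}, the heuristics then predict that for every real number $s<u$ the
mean of $(h'_{F/K})^s$ tends to a finite limit. More precise versions of the
next two results will be proven as Theorems \ref{thm:complex} and
\ref{thm:real}.

\begin{theorem}\label{thm:introcomplex}
Let $G$ be a non-trivial finite $2$-group, and let $K$ be a totally complex
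number field. Assume that $\#G\geq 8$, or that $K$ is a CM field with
$\#G\cdot[K:\Q]>8$. Then there exists $s\in(0,u)$ such that the mean of
$(h'_{F/K})^s$ over the $G$-extensions of $K$, enumerated either by
$\Delta_{F/K}$ or by $c_{F/K}$, tends to infinity. If $\#G\geq 8$ and $K$ is a
CM field of degree at least $4$, then one may take $s=1$.
\end{theorem}\noindent
For example, the odd part of the class number of a triquadratic extension of
$\Q(\zeta_8)$ is predicted to have mean $(\pi^2/8)^7\approx 4.35$. We will see
that its mean over the fields with $c_{F/K}\leq B$ is $\gg B^{1/2-\epsilon}$.
For quadratic extensions of $\Q(\zeta_{16})$, the third moment is predicted to
be finite and is infinite.

\begin{theorem}\label{thm:introreal}
Let $K$ be any number field, and let $G=(\Z/2\Z)^r$, where $r\geq 2$ if $K$ is
totally real and $r\geq 4$ otherwise. Then there exists $s\in(0,u)$ such that
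the mean of $(h'_{F/K})^s$ over the $G$-extensions of $K$, enumerated either by
$\Delta_{F/K}$ or by $c_{F/K}$, tends to infinity. If $K=\Q$, then one may take
any $s$ with $2/(r+1)<s<1$.
\end{theorem}\noindent
Thus the heuristics fail already for real biquadratic fields. In both theorems
the failure persists if one discards all $F$ that are not linearly disjoint from
a given finite extension of $K$. For CM base fields of large degree it also
persists if one enumerates by any invariant lying between two prescribed
positive powers of $c_{F/K}$.

The heuristics concern ``reasonable'' functions of a module $M$, a term that
\cite{CL,CM} leave undefined. The functions $\#M$ and $(\#M)^2$ are among the
examples of Cohen--Martinet \cite{CM2}. Bartel and Morgan \cite{BM} suggest
that, when only finitely many prime numbers are involved, every function with a
finite $q$-th moment for some $q>1$ is reasonable. Theorem \ref{thm:introreal}
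shows that no fixed finite $q$ can play this role when all odd primes are
involved.

Our next result, proven in Section \ref{sec:disc}, involves only finitely many
prime numbers and a bounded function. It requires no numerical computation.

\begin{theorem}\label{thm:introdisc}
Let $G$ be a non-trivial finite abelian group that is not elementary abelian,
and let $K=\Q(\zeta_{2^m})$, where $m$ is sufficiently large. Enumerate the
$G$-extensions of $K$ by $\Delta_{F/K}$. Then Heuristic \ref{he:CLM} fails for a
finite set of prime numbers and the indicator function of a single module.
\end{theorem}\noindent
That subfields accumulate for these groups goes back to Wright \cite{Wright};
the point is to show that the resulting probabilities differ from the predicted
ones. Elementary abelian groups of odd order are treated in Proposition
\ref{prop:odd}, and we arrive at the following conclusion.

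\begin{corollary}\label{cor:all}
Regard indicator functions of single modules, and the functions $(\#M)^s$ for
$s<u$, as reasonable. Then the heuristics of \cite{CM} fail over every number
field. They also fail, over some field $\Q(\zeta_{2^m})$, for every non-trivial
finite group $G$ that is abelian or a $2$-group. Unless $G$ is elementary
abelian of odd order, the last assertion applies to \cite[Heuristic 2.1]{BL} as
well, and if $G$ is a $2$-group, then it applies to the corrected heuristic of
\cite[\S 3]{BJL}.
\end{corollary}

Let us explain the proofs of Theorems \ref{thm:introcomplex} and
\ref{thm:introreal}. The heuristics make large class numbers very rare, but
certain sparse families have class numbers as large as a power of the
discriminant, because they contain CM fields or have small units. Such families
are classical, see \cite{ABC} and, for several quadratic fields at once,
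\cite{CFGKY}. The heuristics, however, only see the odd part, and the analytic
class number formula does not prevent a class number from being a power of $2$.
Our main task is therefore to produce many such fields whose $2$-class groups
have bounded order.

In Section \ref{sec:twists} we do this for quadratic twists of an arbitrary
$2$-extension. Comparing twists indexed by the vertices of a cube is an idea of
Smith \cite{Smith}. Kriz and Nordentoft \cite{KN} propagate $p$-adic bounds from
one twist to many others, using primes at which Frobenius has no eigenvalue $1$
modulo $p$. In our situation such primes do not exist, and we use a theorem of
Chevalley--Warning type instead. In Section \ref{sec:real} we combine the sets
of integers introduced by Heath-Brown \cite{HB} with a theorem of Maynard
\cite{Maynard}. As in work of Koymans--Pagano \cite{KP}, congruence conditions
fix the outcome of a $2$-descent whenever certain linear forms take prime values.

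We have not been able to treat all finite groups, which by our method would
require control of the Sylow subgroups of the class group at several primes at
once. Nor can we prove Theorems \ref{thm:introcomplex} and \ref{thm:introreal}
with finitely many prime numbers in place of all odd ones. In particular, we
make no claim about \cite[Conjecture 1.5]{BL}.

\section{The heuristics and their moments}\label{sec:heur}\noindent
In this section we state the case of the heuristics that we need, and show how
sparse families affect averages. Throughout the paper, $\epsilon$ is an
arbitrary positive real number, on which implied constants may depend.

Let $K$ be a number field with $u$ infinite places, let $G$ be a group of finite
order $n>1$, and let $\cF$ be the set of $G$-extensions of $K$. Let $\ell$ be the
least prime divisor of $n$, and put $a=n(1-1/\ell)$. A \emph{height of exponent}
$\kappa\geq 1$ is a real valued function $H$ on $\cF$ with
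\[
c_{F/K}\ll H(F)\ll \Delta_{F/K}^{\kappa/a}.
\]
Since $\Delta_{F/K}\geq c_{F/K}^a$, both $c_{F/K}$ and $\Delta_{F/K}^{1/a}$ are
heights of exponent $1$.

Let $A$ be a quotient of $\Q[G]/(\sum_{g\in G}g)$, let $S$ be a set of prime
numbers not dividing $n$, and let $R$ be the image of $\Z_{(S)}[G]$ in $A$, where
$\Z_{(S)}=\Z[1/p:p\notin S]$. For $F\in\cF$ we put $M_F=R\otimes_{\Z[G]}\Cl_F$.
The unit theorem gives $A\otimes_{\Z[G]}\cO_F^\times\cong A^u$. Let $\bP$ be the
probability distribution on isomorphism classes of finite $R$-modules for which
$\bP(M)$ is proportional to $(\#M)^{-u}/\#\Aut M$, and let $\bE$ denote the
expected value. The normalising sum converges by Lemma \ref{lem:moments} below.
It is at least $1$, so
\begin{equation}\label{eq:atom}
\bP(M)\leq(\#M)^{-u}.
\end{equation}

\begin{heuristic}\label{he:CLM}
If $f$ is a ``reasonable'' function, then the average of $f(M_F)$ over the
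$F\in\cF$ with $H(F)\leq B$ tends to $\bE(f)$ as $B\to\infty$.
\end{heuristic}

\begin{lemma}\label{lem:moments}
For every $\sigma>0$, the sum $\sum_M(\#M)^{-\sigma}/\#\Aut M$ converges. In
particular, $\bE((\#M)^s)$ is finite for all $s<u$.
\end{lemma}
\begin{proof}
For $p\in S$, the ring $\Z_p\otimes R$ is a product of matrix rings over
unramified extensions of $\Z_p$. By Morita equivalence, finite $R$-modules $M$
correspond to finite modules $M_0$ over the centre of $R$, with
$\Aut M\cong\Aut M_0$ and $\#M\geq\#M_0$. By \cite[Corollary 3.7]{CL} one has
\begin{equation}\label{eq:zeta}
\sum_{M_0}\frac{(\#M_0)^{-\sigma}}{\#\Aut M_0}
=\prod_E\prod_{j\geq1}\zeta_E^{(S)}(\sigma+j)<\infty,
\end{equation}
where $E$ runs over the simple factors of the centre of $A$, and $\zeta_E^{(S)}$
is the part above $S$ of the Euler product of the Dedekind zeta function.
\end{proof}\noindent
If $u=2$, $A=\Q^7$, and $S$ consists of all odd primes, then \eqref{eq:zeta}
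gives $\bE(\#M)=\zeta_\Q^{(S)}(2)^7=(\pi^2/8)^7$, the value quoted in the
introduction.

Until the end of Section \ref{sec:real}, we take $G$ to be an $\ell$-group,
$A=\Q[G]/(\sum_g g)$, and $S$ to be the set of all primes other than $\ell$. Then
$\#M_F$ is the prime-to-$\ell$ part of $h_F/h_K$. We fix a height $H$ of exponent
$\kappa$, a finite extension $L/K$, and a subset $\cF'\subset\cF$ that contains
all $F\in\cF$ that are linearly disjoint from $L$ over $K$. For $s>0$, we write
$\Av_s(B)$ for the average of $(\#M_F)^s$ over the $F\in\cF'$ with $H(F)\leq B$.

\begin{remark}\label{rmk:versions}
In \cite{CM} and \cite[Heuristic 2.1]{BL} fields are enumerated by
$\Delta_{F/K}$, and in \cite{BJL} by $c_{F/K}$. Both \cite{BL} and \cite{BJL}
discard the fields that contain a primitive $p$-th root of unity for some
$p\in S$. If $K$ contains no such root of unity, then the remaining fields form
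a set $\cF'$ as above: let $L$ contain all roots of unity of degree at most
$n[K:\Q]$. The corrected heuristic of \cite[\S3]{BJL} is phrased in terms of the
dual Arakelov class group, whose torsion submodule over $R$ has order $\#M_F$.
Its probability space consists of certain modules $P\oplus M$, with $M$ finite
and $P$ in a finite set of projective modules. For each $P$, the weight is a
constant multiple of $(\#M)^{-u}/\#\Aut M$. Hence that heuristic also predicts
a finite mean for $(\#M_F)^s$ when $s<u$.
\end{remark}

\begin{lemma}\label{lem:sparse}
Let $b,d>0$. Suppose that for all large $X$ there are $\gg X^{1-\epsilon}$
elements $F\in\cF'$ with $\Delta_{F/K}\ll X^{ab}$ and $\#M_F\gg X^{d-\epsilon}$.
Then for all large $B$ one has
\[
\Av_s(B)\gg B^{(1+sd)/(\kappa b)-1-\epsilon}.
\]
\end{lemma}
\begin{proof}
By class field theory, the Galois group of the maximal pro-$\ell$ extension of
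$K$ unramified outside a finite set $T$ of primes has at most $\#T+O(1)$
generators. Hence $\ll n^{\#T}$ elements of $\cF$ are ramified exactly at $T$,
and $\ll B^{1+\epsilon}$ elements satisfy $H(F)\leq B$. If $X$ is a small
constant times $B^{1/(\kappa b)}$, then the given fields satisfy $H(F)\leq B$,
and the result follows.
\end{proof}

\section{Class groups of quadratic twists}\label{sec:twists}\noindent
In this section we show that a $2$-extension has many quadratic twists whose
$2$-class groups have bounded order.

Let $k$ be a number field, let $G$ be a $2$-group of order $n$, and let $z\in G$
be central of order $2$. Let $\rho\colon\Gal(\bar k/k)\to G$ be a continuous
surjection, and let $F$ be the field it cuts out; no condition is imposed at the
infinite places. We identify $\langle z\rangle$ with $\{\pm1\}$. For a quadratic
character $\psi$ of $\Gal(\bar k/k)$, let $F_\psi$ be the field cut out by
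$\rho\psi$. It contains the fixed field $F^z$ of $z$.

\begin{theorem}\label{thm:twists}
Suppose that $z$ lies in an inertia group at an odd prime $\fq_0$ of $k$. Then
there is a constant $C$ such that for all large $X$ there are $\gg X/\log X$
quadratic characters $\psi$ with the following properties:
\begin{enumerate}
\item[(a)] $\psi$ is trivial at all infinite and $2$-adic places, and unramified
at all primes that ramify in $F/k$;
\item[(b)] the norm of the conductor of $\psi$ lies between $X/C$ and $X$;
\item[(c)] $\rho\psi$ is surjective, and the $2$-part of $h_{F_\psi}$ is at
most $C$.
\end{enumerate}
\end{theorem}\noindent
We will use the following variant of the Chevalley--Warning theorem; compare
\cite{Schanuel}.

\begin{lemma}\label{lem:CW}
Let $f_1,\dots,f_m\in\Z[x_1,\dots,x_t]$ have degree at most $\delta$ and constant
term $0$. If $t>m\delta(2^e-1)$, then there is a non-zero $x\in\{0,1\}^t$ with
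$f_j(x)\equiv0\pmod{2^e}$ for all $j$.
\end{lemma}
\begin{proof}
For $y\in\Z$, the integer $\binom{y-1}{2^e-1}$ is odd if and only if $2^e\mid y$.
The polynomial $\Pi=\prod_j\binom{f_j-1}{2^e-1}$ has degree less than $t$, so
$\sum_{x\in\{0,1\}^t}(-1)^{\sum x_i}\Pi(x)=0$. The number of solutions in
$\{0,1\}^t$ is therefore even, and $0$ is one of them.
\end{proof}

\subsection*{Cliques of primes}
Call a prime $\fq$ of $k$ \emph{admissible} if it is unramified in $F$ with
Frobenius $z$, and has a totally positive generator $\pi\equiv1\pmod 8$. Fix such
a generator, and let $\psi_\fq$ be the character of $k(\sqrt\pi)/k$. It is
ramified exactly at $\fq$, and trivial at all infinite and $2$-adic places. For
distinct admissible primes, quadratic reciprocity gives
$\psi_\fq(\fq')=\psi_{\fq'}(\fq)$. A \emph{clique} is a finite set of admissible
primes for which all these symbols equal $1$.

Fix an integer $e$ with $2^{e-2}>2^nh_F$, and put
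$\Lambda=(\Z/2^e\Z)[G]/(1+z)$. This is a finite local ring, free of rank $n/2$
over $\Z/2^e\Z$. Its maximal ideal $\fm$ is generated by $2$ and the elements
$g-1$ for $g\in G$. Fix $\nu$ with $\fm^\nu=0$. Let $r$ be the
$\mathbb F_2$-dimension of the group of quadratic characters of $k$ that are
unramified wherever $F/k$ is.

Let $\{\fq_1,\dots,\fq_t\}$ be a clique, with characters $\psi_1,\dots,\psi_t$.
For $x\in\{0,1\}^t$, put $\psi_x=\prod_i\psi_i^{x_i}$, $\rho_x=\rho\psi_x$, and
$F_x=F_{\psi_x}$. Let $\Omega_x$ be the Hilbert $2$-class field of $F_x$, let
$\Omega$ be the compositum of all $\Omega_x$, and let $\Gamma=\Gal(\Omega/k)$,
which is a finite $2$-group. The field $\Omega$ is unramified over the
compositum $F(\sqrt{\pi_1},\dots,\sqrt{\pi_t})$ of the $F_x$. Hence an inertia
group at $\fq_i$ is generated by an element $\tau_i\in\Gamma$ of order $2$, and
$\Omega/F$ ramifies only above the $\fq_i$. A Frobenius element $\phi_i$ at the
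same prime commutes with $\tau_i$. After multiplying it by $\tau_i$ if necessary,
we have, for all $i$ and $j$,
\[
\rho(\tau_i)=1,\quad \psi_j(\tau_i)=(-1)^{\delta_{ij}},\quad
\rho(\phi_i)=z,\quad \psi_j(\phi_i)=1.
\]
In particular, the image of each $\rho_x$ contains $z$, and so equals $G$. The
quotient of $\Gamma$ by its Frattini subgroup and the $\tau_i$ has rank at most
$r$. Thus $\Gamma$ is generated by the $\tau_i$ and further elements
$\gamma_1,\dots,\gamma_r$, which we may take in $\bigcap_j\ker\psi_j$.

Let $\Lambda_x$ be $\Lambda$ with $\Gamma$ acting by left multiplication through
$\rho_x$. Let $Z_x$ be the group of $1$-cocycles $c\colon\Gamma\to\Lambda_x$ that
satisfy
\begin{equation}\label{eq:local}
c(\tau_i)=x_i\,c(\phi_i)\qquad(1\leq i\leq t).
\end{equation}

\begin{proposition}\label{prop:cube}
There is an integer $t_0$, independent of the clique, such that if $t\geq t_0$,
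then $\#Z_x\leq\#Z_0$ for some $x\neq0$.
\end{proposition}
\begin{proof}
We say that a function $\{0,1\}^t\to\Lambda$ has degree at most $\delta$ if it is
given by a polynomial of degree at most $\delta$ with coefficients in $\Lambda$.
For $\gamma\in\Gamma$, the function
\[
x\mapsto\rho_x(\gamma)=\rho(\gamma)\prod_{i:\,\psi_i(\gamma)=-1}(1-2x_i)
\]
has degree less than $e$, since $2^e=0$ in $\Lambda$.

A cocycle $c\colon\Gamma\to\Lambda_x$ is determined by the column vectors
$v=(c(\gamma_j))_j$ and $w=(c(\tau_i))_i$. If $\omega=g_1\cdots g_m$ is a word in
the generators, without inverses, then
\[
c(\omega)=\sum_{j=1}^m\rho_x(g_1\cdots g_{j-1})c(g_j)=U_\omega(x)v+V_\omega(x)w,
\]
where $U_\omega$ and $V_\omega$ are row vectors whose entries have degree less
than $e$. A pair $(v,w)$ comes from a cocycle if and only if the right hand side
vanishes for all words $\omega$ that represent $1$.

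Modulo $\fm$, the $j$-th entry of $V_\omega(x)$ is the number of occurrences of
$\tau_j$ in $\omega$. If $\omega$ represents $\phi_i$, then this number is even,
because $\psi_j(\phi_i)=1$. The conditions \eqref{eq:local} therefore take the
form $w=U(x)v+V(x)w$, where $U$ and $V$ are matrices with entries of degree at
most $e$, and all entries of $V(x)$ lie in $\fm$. Since $V(x)^\nu=0$, they are
equivalent to $w=\sum_{j<\nu}V(x)^jU(x)v$. Eliminating $w$, we obtain
\[
Z_x\cong\{v\in\Lambda^r: W_\omega(x)v=0\text{ for all words $\omega$
representing }1\},
\]
where the $W_\omega$ are row vectors of length $r$ with entries of degree at most
$e(\nu+1)$.

Choose at most $(\#\Lambda)^r$ of these words such that every value of
$W_\omega(0)$ is attained. The equations $W_\omega(x)=W_\omega(0)$ for the chosen
words amount to at most $rn(\#\Lambda)^r$ congruences modulo $2^e$ of degree at
most $e(\nu+1)$. These bounds do not depend on the clique. For $t$ large, Lemma
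\ref{lem:CW} gives a solution $x\neq0$, and for such $x$ the group $Z_x$ embeds
in $Z_0$.
\end{proof}

\subsection*{From cocycles to class groups}
\begin{proposition}\label{prop:bound}
If $\#Z_x\leq\#Z_0$, then the $2$-part of $h_{F_x}$ is at most
$2h_{F^z}(\#\Lambda)^{r+t}$.
\end{proposition}
\begin{proof}
The $G$-module $\Lambda$ is induced from the $\langle z\rangle$-module $\Z/2^e\Z$
on which $z$ acts as $-1$. By Shapiro's lemma, $H^i(G,\Lambda)$ has order $2$ for
$i=0,1,2$, and
\[
Y_x:=\Hom_G(\Cl_{F_x},\Lambda)\cong\Hom(\Cl_{F_x}/(1+z)\Cl_{F_x},\Z/2^e\Z).
\]
In particular, there are exactly $\#\Lambda$ cocycles $G\to\Lambda$.

The restriction of any $c\in Z_0$ to $\Gal(\Omega/F)$ is an equivariant
homomorphism that vanishes on the $\tau_i$, hence on all inertia groups, so it is
an element of $Y_0$. If it is zero, then $c$ comes from $G$. Thus
\begin{equation}\label{eq:upper}
\#Z_0\leq h_F\cdot\#\Lambda.
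\end{equation}

Let $Z'$ be the group of cocycles $\Gal(\Omega_x/k)\to\Lambda_x$, viewed as
cocycles on $\Gamma$. We claim that $2Z'\subset Z_x$. Indeed, let $c\in Z'$. If
$x_i=0$, then $\fq_i$ is unramified in $\Omega_x$, so $c(\tau_i)=0$. If $x_i=1$,
then $\tau_i$ and $\phi_i$ both act as $-1$, and $c(\tau_i\phi_i)=c(\phi_i\tau_i)$
gives $2c(\tau_i)=2c(\phi_i)$.

By the inflation--restriction sequence, the cokernel of the restriction map
$Z'\to Y_x$ embeds in $H^2(G,\Lambda)$, so has order at most $2$. Hence the image
of $2Z'$ contains $4Y_x$. The kernel of $2Z'\to Y_x$ contains the coboundaries of
the elements of $2\Lambda$, which number at least
$\#(2\Lambda)/2\geq2^{-n}\#\Lambda$. Therefore
$\#Z_x\geq2^{-n}\#\Lambda\cdot\#(4Y_x)$, and \eqref{eq:upper} yields
$\#(4Y_x)\leq2^nh_F<2^{e-2}$.

It follows that $Y_x$ has no element of order $2^e$. The Sylow $2$-subgroup of
$\Cl_{F_x}/(1+z)\Cl_{F_x}$ is thus annihilated by $2^e$, and its order is
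$\#Y_x\leq2\#Z'\leq2(\#\Lambda)^{r+t}$. Finally, $(1+z)\Cl_{F_x}$ is contained in
the image of $\Cl_{F^z}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twists}]
Call a clique \emph{good} if it is non-empty and, for the product $\psi$ of its
characters, the $2$-part of $h_{F_\psi}$ is at most
$2h_{F^z}(\#\Lambda)^{r+t_0}$. By Propositions \ref{prop:cube} and
\ref{prop:bound}, every clique of size $t_0$ has a good subset. Hence there is a
clique $\cQ$, possibly empty, that is maximal among those with no good subset.

Let $E$ be the compositum of the narrow ray class field of $k$ modulo $8$ and the
quadratic fields attached to the primes of $\cQ$. Since $E/k$ is unramified at
$\fq_0$, an inertia group of $EF/k$ at $\fq_0$ contains an element that is trivial
on $E$ and equals $z$ on $F$. Let $\fq$ be any odd prime, unramified in $EF$, with
this Frobenius. Then $\cQ\cup\{\fq\}$ is a clique, so by maximality it has a good
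subset, which must contain $\fq$. The corresponding character satisfies (a) and
(c), and its conductor is $\fq$ times a divisor of the product of the primes in
$\cQ$. The result now follows from Chebotarev's density theorem.
\end{proof}

\section{Extensions of totally complex fields}\label{sec:complex}\noindent
In this section we prove Theorem \ref{thm:introcomplex}. We use the
Brauer--Siegel theorem \cite{Brauer}: the logarithm of the product of the class
number and the regulator of $E$ is asymptotic to $\frac12\log\Delta_{E/\Q}$, as
$E$ runs over number fields of bounded degree, or over Galois number fields with
root discriminant tending to infinity. If $E$ is a CM field with maximal real
subfield $E^+$, then the quotient of the regulators of $E$ and $E^+$ lies between
$1/2$ and $2^{[E^+:\Q]}$. We write $h_E^-=h_E/h_{E^+}$.

\begin{lemma}\label{lem:start}
Let $k$ be a totally real number field, let $L/k$ be a finite extension, and let
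$G$ be a finite $2$-group. Then there is a totally real Galois extension $F_1/k$
with group $G$ such that $F_1\cap L=k$.
\end{lemma}
\begin{proof}
We use a device of Serre; see \cite{KM}. Write $G=\Phi/N$ with $\Phi$ free of
finite rank, and let $\tilde G=\Phi/N^2$, where $N^2$ is generated by the squares
in $N$. This is a finite $2$-group. If $g\in\Phi$ has order $2$ in $G$, then the
free group $\langle g,N\rangle$ has a homomorphism to $\Z/4\Z$ that lifts the
quotient map by $N$; it annihilates $N^2$ but not $g^2$. So all involutions of
$\tilde G$ map to $1$ in $G$. By Shafarevich's theorem \cite[(9.6.1)]{NSW}, every
power $\tilde G^m$ is a Galois group over $k$. This gives $m$ totally real
extensions with group $G$, any two of which intersect in $k$. For $m$ large, two
of them have the same intersection with $L$, which is then $k$.
\end{proof}

\begin{theorem}\label{thm:complex}
Let $K$ be totally complex, let $k$ be a totally real subfield of $K$, and let
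$G$ be a $2$-group of order $n>1$. Then for all $s>0$ and all large $B$ one has
\[
\Av_s(B)\gg B^{\theta-\epsilon},\qquad\text{where }
\theta=\frac{4+sn}{4\kappa[K:k]}-1.
\]
\end{theorem}
\begin{proof}
We may enlarge $L$ so that it is Galois over $k$. Let $F_1$ be as in Lemma
\ref{lem:start}, let $z\in G$ be central of order $2$, and let $q_0$ be an odd
prime number that is unramified in $F_1L$. Twist the homomorphism defining $F_1$
by the character of $k(\sqrt{-q_0})$, and call the result $\rho$. The inertia
groups above $q_0$ have image $\langle z\rangle$, so $\rho$ is surjective, and
every complex conjugation has image $z$.

Let $\psi$ be one of the characters provided by Theorem \ref{thm:twists}. Then
$F_\psi$ is a CM field whose maximal real subfield is the fixed field $F_1^z$,
and $\Delta_{F_\psi/k}\asymp X^{n/2}$. Its regulator is bounded, so
$h_{F_\psi}\gg X^{n/4-\epsilon}$. By part (c) of the theorem, the odd part of
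$h_{F_\psi}$ satisfies the same bound.

The field $F_\psi\cap L$ is unramified above $q_0$, so it lies in $F_1^z$, and
hence equals $k$. Thus $F_\psi K$ is a $G$-extension of $K$ linearly disjoint from
$L$, and belongs to $\cF'$. We have $\Delta_{F_\psi K/K}\ll X^{[K:k]n/2}$. By class
field theory, the norm map $\Cl_{F_\psi K}\to\Cl_{F_\psi}$ has cokernel of order at
most $[K:k]$, so $\#M_{F_\psi K}\gg X^{n/4-\epsilon}$. Only boundedly many $\psi$
have a given restriction to $\Gal(\bar k/K)$. We may therefore apply Lemma
\ref{lem:sparse} with $b=[K:k]$ and $d=n/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:introcomplex}]
Take $\kappa=1$. Then $\theta>0$ for some $s<u$ as soon as $4+un>4[K:k]$. If
$n\geq8$, this holds with $k=\Q$, since $[K:\Q]=2u$. If $K$ is a CM field, take
$k=K^+$; then $\theta>0$ if and only if $sn>4$, which gives the remaining
assertions.
\end{proof}\noindent
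For any given $\kappa$ and $G$, we likewise have $\theta>0$ for some $s<u$
whenever $K$ is a CM field with $un>8\kappa-4$.

The analogous argument for elementary abelian groups of odd order is easier. Here
$S$ contains $2$, which is allowed in \cite{CM} but not in \cite{BL,BJL}.

\begin{proposition}\label{prop:odd}
Let $\ell$ be odd, $G=(\Z/\ell\Z)^r$ with $r\geq1$, $K=\Q(\zeta_8)$, and
$\kappa=1$. Then $\Av_s(B)\to\infty$ for all $s>3/2$, although $u=2$.
\end{proposition}
\begin{proof}
Let $q_1,\dots,q_r$ be distinct prime numbers, unramified in $L$, that are
$7\bmod8$ and $1\bmod\ell$. Let $F\in\cF'$ be the compositum of $K$ and the
subfields of degree $\ell$ of the $\Q(\zeta_{q_i})$. It is a CM field.

Suppose that $\ell\mid h_F^-$. Then $\Cl_F$ has a quotient of order $\ell$ on which
$G$ acts trivially and complex conjugation acts as $-1$. The corresponding
extension of $\Gal(F/K^+)$ splits, because complex conjugation is central. Thus
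$K$ has a cyclic extension of degree $\ell$ that is dihedral over $K^+$ and
unramified outside the $q_i$. As $h_K=1$, it ramifies above some $q_i$. The primes
of $K^+$ above $q_i$ have norm $q_i$ and are inert in $K$, so Frobenius acts on
the inertia group both as $q_i\equiv1$ and as $-1$. This is absurd, so
$\#M_F\geq h_F^-$.

Now fix $q_1,\dots,q_{r-1}$, and let $X\leq q_r\leq2X$. Then
$\Delta_{F/\Q}\asymp X^{4a}$ and $\Delta_{F^+/\Q}\asymp X^{2a}$, so
$h_F^-\gg X^{a-\epsilon}$. Apply Lemma \ref{lem:sparse} with $b=4$ and
$d=a\geq2$.
\end{proof}

\section{Class groups of real multiquadratic fields}\label{sec:real}\noindent
In this section we prove Theorem \ref{thm:introreal}. We construct fields with
$r+1$ large ramified primes, in which $\binom{r+1}{2}$ quadratic subfields have a
small unit and a small $2$-class group.

Fix an integer $t\geq2$. As in \cite{HB}, choose positive integers
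$b_1<\dots<b_t$ such that $b_i-b_j$ divides $b_j$ whenever $i\neq j$. These exist
by induction: if $b_1,\dots,b_t$ have the property and $b$ is their product, then
so do $b,b+b_1,\dots,b+b_t$.

\subsection*{Local conditions}
A \emph{local datum} consists of a finite set $P$ of prime numbers and an element
$x\in\prod_{p\in P}\Z_p$. We require that $P$ contain all primes that are at most
$t$ or divide some $b_i-b_j$ with $i\neq j$, and that in every $\Z_p$ the element
$x_j=x+b_j$ be non-zero and divisible by $b_i-b_j$ for all $i\neq j$. Taking $x=0$
shows that local data exist.

For $i\neq j$, let $P_{ij}$ be the set of $p\in P$ for which
$\Q_p(\sqrt{x_ix_j})/\Q_p$ is ramified. Let $U_{ij}$ be the subgroup of
$\Q^\times/\Q^{\times2}$ generated by $-1$ and $P_{ij}$. Using Hilbert symbols,
define
\[
\Phi_{ij}\colon U_{ij}\to\{\pm1\}^{P_{ij}}\times\{\pm1\},\qquad
y\mapsto\Bigl(\bigl((y,x_ix_j)_p\bigr)_{p\in P_{ij}},\ \prod_{p\in P}(y,x_j)_p\Bigr).
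\]
Its source and target have the same order. For $p\in P\setminus P_{ij}$ and
$y\in U_{ij}$ one has $(y,x_ix_j)_p=1$, so $\ker\Phi_{ij}=\ker\Phi_{ji}$.

\begin{proposition}\label{prop:datum}
There is a local datum for which all $\Phi_{ij}$ are injective.
\end{proposition}
\begin{proof}
Suppose that $i>j$ and that $\ker\Phi_{ij}$ contains an element $y_0\neq1$. We will
enlarge the datum so that this kernel shrinks and no other kernel grows.

Put $N=8\prod_{p\in P}p$. For a prime number $q\notin P$, let
\[
c(q)=\Bigl(\bigl((q,x_ix_j)_p\bigr)_{p\in P_{ij}},\
\leg{b_j-b_i}{q}\prod_{p\in P}(q,x_j)_p\Bigr).
\]
This defines a homomorphism $c$ from $(\Z/N\Z)^\times$ to the target of
$\Phi_{ij}$. Its projection to $\{\pm1\}^{P_{ij}}$ is surjective, by the definition
of $P_{ij}$. Since $b_j-b_i<0$, the elements $c(-1\bmod N)$ and $\Phi_{ij}(-1)$
differ exactly in the last coordinate. So the images of $c$ and $\Phi_{ij}$
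generate the target, while $\Phi_{ij}$ is not surjective. As a group is not the
union of two proper subgroups, there is a prime $q_1\notin P$ with
\[
c(q_1)\notin\Phi_{ij}(U_{ij}),\qquad\leg{y_0}{q_1}=-1.
\]
Choose a prime $q_2\equiv1\pmod N$ with $\leg{q_2}{q_1}=-1$, a prime
$q_3\equiv1\pmod{Nq_1}$ with $\leg{q_3}{q_2}=-1$, and a non-square
$\nu\in\Z_{q_3}^\times$. Add these three primes to $P$, and extend $x$ by requiring
\[
x_i=q_1\text{ in }\Z_{q_1},\qquad x_i=q_2\text{ in }\Z_{q_2},\qquad
x_j=\nu q_3\text{ in }\Z_{q_3}.
\]
At each new prime the remaining $x_l$ are units, and at $q_2$ and $q_3$ they are
squares. Moreover, $-1$ and the old primes are squares at $q_2$ and $q_3$, and
$q_2$ and $q_3$ are squares at the old primes. We now examine the new kernels.
Below, $y$ denotes an element of the old group $U$ for the pair in question, and
$l\notin\{i,j\}$. For pairs containing neither $i$ nor $j$ nothing changes.

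Let $yq_3^\gamma$ lie in the new kernel for $(j,l)$. The condition at $q_3$ gives
$\gamma\equiv0\pmod2$, and then $y$ lies in the old kernel.

Let $yq_1^\alpha q_2^\beta$ lie in the new kernel for $(i,l)$. The condition at
$q_2$ gives $\alpha\equiv0$. Then $y$ lies in the old kernel, and the condition at
$q_1$ determines $\beta\bmod2$.

Finally, let $y'=yq_1^\alpha q_2^\beta q_3^\gamma$ lie in the new kernel for
$(i,j)$. The conditions at $q_2$ and $q_3$ give $\alpha\equiv\gamma$ and
$\beta\equiv\gamma$. We have $(y',x_j)_{q_2}=1$ and
$(y',x_j)_{q_3}=(y',x_ix_j)_{q_3}=1$. The conditions at the old primes and the last
coordinate therefore say that $\Phi_{ij}(y)c(q_1)^\alpha=1$, for the old map
$\Phi_{ij}$. Hence $\alpha\equiv\beta\equiv\gamma\equiv0$, and $y$ lies in the old
kernel. The condition at $q_1$ reads $\leg{y}{q_1}=1$, which excludes $y_0$.
\end{proof}

\subsection*{Prime values of linear forms}
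Fix a datum as in Proposition \ref{prop:datum}. Choose a high power $W$ of
$\prod_{p\in P}p$ and a positive integer $w$ approximating $x$, such that for all
$m\in\Z$, all $i$, and all $p\in P$, the integer $x_i(m)=Wm+w+b_i$ lies in
$x_i\cdot\Z_p^{\times2}$. Then $x_i(m)=a_i\lambda_i(m)$, where $a_i$ is a product
of primes in $P$ and $\lambda_i$ is a linear polynomial with positive integer
coefficients whose values are prime to $P$. For each $m$ the values
$\lambda_i(m)$ are pairwise coprime. Since all primes outside $P$ exceed $t$, no
prime divides $\prod_i\lambda_i(m)$ for all $m$.

\begin{proposition}\label{prop:pair}
If $m$ is large, $i>j$, and $\lambda_i(m)$ and $\lambda_j(m)$ are prime, then the
odd part of the class number of $E=\Q(\sqrt{x_i(m)x_j(m)})$ is
$\gg m^{1-\epsilon}$.
\end{proposition}
\begin{proof}
The number $v=x_j(m)/(b_i-b_j)$ is an integer, and $E=\Q(\sqrt{v(v+1)})$. The unit
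$2v+1+2\sqrt{v(v+1)}$ shows that the regulator is $\ll\log m$. As
$\Delta_{E/\Q}\asymp m^2$, we obtain $h_E\gg m^{1-\epsilon}$.

Consider the subgroup of $\Q^\times/\Q^{\times2}$ generated by $-1$ and the primes
that ramify in $E$, and let $\mathcal N$ be the subgroup of its elements that are
norms from $E$. By R\'edei's theorem (see \cite{Stevenhagen}), the positive
elements of $\mathcal N$ number $2^{r_4+1}$, where $r_4$ is the $4$-rank of the
narrow class group. The group $\mathcal N$ contains $v+1=(v+1)^2-v(v+1)$ and
$-v=v^2-v(v+1)$. The first is divisible by $\lambda_i(m)$ exactly once and not by
$\lambda_j(m)$, and for the second it is the other way round. Modulo these two
elements, any $y\in\mathcal N$ may thus be taken in $U_{ij}$. We then have
$(y,x_i(m)x_j(m))_p=1$ for all $p$. Consequently $(y,x_j(m))_p=1$ at
$p=\lambda_j(m)$, and hence at all places outside $P$. By the product formula $y$
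lies in $\ker\Phi_{ij}$, so $y=1$.

Thus $\mathcal N$ is generated by $v+1$ and $-v$, and $r_4=0$. By genus theory, the
$2$-part of $h_E$ is at most $2^{\#P+1}$.
\end{proof}

\begin{theorem}\label{thm:real}
Let $K$ be any number field, and let $G=(\Z/2\Z)^r$ with $r\geq1$. Then for all
$s>0$ and all large $B$ one has
\[
\Av_s(B)\gg B^{\theta-\epsilon},\qquad\text{where }
\theta=\frac{2+sr(r+1)}{2\kappa(r+1)[K:\Q]}-1.
\]
\end{theorem}
\begin{proof}
By \cite[Theorem 3.1]{Maynard} and the Bombieri--Vinogradov theorem, there is an
integer $t$, depending only on $r$, with the following property. Given $t$ distinct
linear polynomials with positive integer coefficients whose product has no fixed
prime divisor, there are $\gg X/(\log X)^t$ integers $m\in[X,2X]$ at which at least
$r+1$ of them take prime values. We carry out the above construction with this $t$.

For each such $m$, choose a set $I$ of $r+1$ indices with $\lambda_i(m)$ prime, and
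let
\[
F_m=\Q\bigl(\sqrt{x_i(m)x_j(m)}:i,j\in I\bigr).
\]
This field is totally real with Galois group $G$, and
$\Delta_{F_m/\Q}\ll X^{(r+1)2^{r-1}}$. The odd part of its class group is the direct
sum of those of its quadratic subfields, so by Proposition \ref{prop:pair} it has
order $\gg X^{r(r+1)/2-\epsilon}$. Each quadratic subfield ramifies at one of the
$\lambda_i(m)$. For large $X$, it follows that $F_mK$ belongs to $\cF'$, and that
it determines $m$ up to at most $t$ possibilities. The norm map
$\Cl_{F_mK}\to\Cl_{F_m}$ has cokernel of order at most $[K:\Q]$. We may therefore
apply Lemma \ref{lem:sparse} with $b=(r+1)[K:\Q]$ and $d=r(r+1)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:introreal}]
Take $\kappa=1$. The hypotheses imply $ur\geq2[K:\Q]$, so $\theta>0$ for $s=u$, and
hence for some $s<u$. For $K=\Q$, one has $\theta>0$ exactly when $s>2/(r+1)$.
\end{proof}

\section{Enumerating abelian fields by discriminant}\label{sec:disc}\noindent
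In this section we prove Theorem \ref{thm:introdisc}. We find a single subfield
that occurs more often than the heuristics allow its class group to occur.

Let $G$ be abelian of order $n$, and let $\ell$ and $a$ be as in Section
\ref{sec:heur}. Put $Z=\{g\in G:g^\ell=1\}$ and $Q=G/Z$. Let $K$ be totally complex,
of degree $2u$. We identify $\cF$ with the set of continuous surjections from the
id\`ele class group of $K$ to $G$. The following lower bound uses Poisson
summation, as in \cite{Wright,FLN}; what matters is its uniformity in $K$.

\begin{proposition}\label{prop:density}
There is a constant $C$, depending only on $G$, such that for every $\rho_0\in\cF$
the set of $\rho\in\cF$ with $\rho\equiv\rho_0\bmod Z$ has upper density at least
$C^{-u}h_K^{-2n}\Delta(\rho_0)^{-1/a}$. Here $\Delta(\rho)$ denotes the norm of the
relative discriminant, by which $\cF$ is enumerated.
\end{proposition}
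\begin{proof}
For any continuous homomorphism $\rho$ from the id\`ele class group, or from
$U=\prod_{v\nmid\infty}\cO_v^\times$, to $G$, let $\Delta(\rho)$ be the product of
the norms of the conductors of $\chi\circ\rho$ over all characters $\chi$ of $G$.
On $\cF$ this agrees with the above, by the conductor--discriminant formula. It
is a product of local factors $\Delta_v$, and
$\Delta(\rho\rho')\leq\Delta(\rho)\Delta(\rho')$. For a subgroup $G'\subset G$ and
$\sigma>1/a$, put
\[
D_{G'}=\sum_{\rho}\Delta(\rho)^{-\sigma},\qquad
E_{G'}=\prod_{v\nmid\infty}\ \sum_{\eta\colon\cO_v^\times\to G'}\Delta_v(\eta)^{-\sigma},
\]
where $\rho$ runs over the homomorphisms from the id\`ele class group to $G'$. At
most $\#\Hom(\Cl_K,G')\leq h_K^n$ of these have a given restriction to $U$, so
$D_{G'}\leq h_K^nE_{G'}$.

If $v\nmid n$, then there are at most $n$ homomorphisms $\cO_v^\times\to G$, and one
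whose image has order $e$ has $\Delta_v=(\mathrm Nv)^{n(1-1/e)}$. If the image is not
contained in $Z$, then $e>\ell$, and
$\Delta_v^{-\sigma}\leq(\mathrm Nv)^{-\ell^2/(\ell^2-1)}$. If $v$ lies above a prime
$p\mid n$, then there are at most $n^{1+[K_v:\Q_p]}$ homomorphisms. Using
$\zeta_K\leq\zeta^{2u}$, we find $E_{G'}\leq C_1^uE_{G'\cap Z}$, with $C_1$
depending only on $G$. The sum of $1/\mathrm Nv$ over the $v$ with
$\mathrm Nv\equiv1\pmod\ell$ diverges. So as $\sigma\to1/a$ we have $E_Z\to\infty$,
and $E_{G'\cap Z}=o(E_Z)$ whenever $G'\not\supset Z$.

Next we bound $D_Z$ from below. A homomorphism $\eta\colon U\to Z$ extends to the
id\`ele class group if and only if it vanishes on the kernel $N$ of the map from
$U/U^\ell$ to that group modulo $\ell$-th powers. By the snake lemma,
$\#N\leq\ell^uh_K$. Detecting the condition by the characters $\xi$ of $\Hom(N,Z)$,
we obtain
\[
D_Z\geq\frac1{\#\Hom(N,Z)}\sum_\xi\prod_{v\nmid\infty}\
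\sum_{\eta\colon\cO_v^\times\to Z}\xi(\eta|_N)\Delta_v(\eta)^{-\sigma}.
\]
For each $\chi$, the $\eta$ for which $\chi\circ\eta$ has conductor exponent at most
a given integer form a subgroup. Hence $\Delta_v^{-\sigma}$ is a non-negative linear
combination of indicator functions of subgroups, and all inner sums are
non-negative. Keeping only $\xi=1$ gives $D_Z\geq(\ell^uh_K)^{-n}E_Z$.

The sum of $\Delta(\rho)^{-\sigma}$ over all $\rho\equiv\rho_0\bmod Z$ is at least
$\Delta(\rho_0)^{-\sigma}D_Z$. If such a $\rho$ is not surjective, then its image
does not contain $Z$, so the non-surjective ones contribute $o(E_Z)$. On the other
hand, the sum over all of $\cF$ is at most $D_G\leq h_K^nC_1^uE_Z$. The proposition
follows by partial summation on letting $\sigma\to1/a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:introdisc}]
By hypothesis, $Q$ is non-trivial. We take $A=\Q[Q]/(\sum_{g\in Q}g)$. Fix a real
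abelian field $F_0$ of odd conductor with Galois group $G$. Let
$K=\Q(\zeta_{2^m})$, so that $u=2^{m-2}$, and let $\rho_0$ correspond to $F_0K$.
Implied constants will be independent of $m$.

We have $\log\Delta(\rho_0)\ll u$, and Minkowski's bound gives
$h_K\leq\Delta_{K/\Q}\zeta_K(2)$, so $\log h_K\ll mu$. By Proposition
\ref{prop:density}, the $\rho\in\cF$ with $\rho\equiv\rho_0\bmod Z$ have upper
density at least $\exp(-O(mu))$. For all of them, the fixed field of $Z$ is the CM
field $k=F_0^ZK$, with the same action of $Q$. So for any set $S$ of primes not
dividing $n$, they all have $M_F\cong M:=R\otimes_{\Z[Q]}\Cl_k$. The order of $M$ is
the $S$-part of $h_k/h_K$, which is a multiple of the $S$-part of $h_k^-/h_K^-$.

The fields $k$, $k^+$, $K$, and $K^+$ are abelian, with root discriminant
$2^{m+O(1)}$. The Brauer--Siegel theorem therefore gives
\[
\log(h_k^-/h_K^-)\sim\tfrac14\bigl([k:\Q]-[K:\Q]\bigr)\,m\log2\gg mu.
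\]
As $m$ varies, $k$ runs through the layers of the cyclotomic $\Z_2$-extension of the
abelian field $F_0^Z(\sqrt{-1})$. By Iwasawa's theorem, the exponent of $2$ in $h_k$
is $O(2^m)$, and by Washington's theorem the exponent of each fixed odd prime is
bounded \cite[Theorems 13.13 and 16.12]{Washington}. Let $S$ be the finite set of
primes greater than $n+1$ that divide $h_k$. Then $\log\#M\gg mu$ for large $m$, and
\eqref{eq:atom} gives $-\log\bP(M)\gg mu^2$.

For large $m$, the upper density of the $F$ with $M_F\cong M$ thus exceeds $\bP(M)$,
contradicting Heuristic \ref{he:CLM}. Since $[K(\zeta_p):K]=p-1>n$ for all $p\in S$,
no field is discarded in \cite[Heuristic 2.1]{BL}, which therefore fails as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
The first assertion follows from Theorem \ref{thm:introreal} and Lemma
\ref{lem:moments}. For $2$-groups, apply Theorem \ref{thm:complex} with
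$K=\Q(\zeta_{16})$, $k=K^+$, $\kappa=1$, and $s=3$, together with Remark
\ref{rmk:versions}. The other abelian groups are covered by Theorem
\ref{thm:introdisc} and Proposition \ref{prop:odd}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABC} N. C. Ankeny, R. Brauer, and S. Chowla, \emph{A note on the
class-numbers of algebraic number fields}, Amer. J. Math. 78 (1956).
\bibitem{BJL} A. Bartel, H. Johnston, and H. W. Lenstra Jr., \emph{Arakelov class
groups of random number fields}, arXiv:2005.11533.
\bibitem{BL} A. Bartel and H. W. Lenstra Jr., \emph{On class groups of random number
fields}, Proc. Lond. Math. Soc. 121 (2020).
\bibitem{BM} A. Bartel and A. Morgan, \emph{On the notion of reasonable functions in
Cohen--Lenstra type heuristics}, arXiv:2610.29880.
\bibitem{Brauer} R. Brauer, \emph{On the zeta-functions of algebraic number fields,
I, II}, Amer. J. Math. 69 (1947) and 72 (1950).
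\bibitem{CFGKY} G. Cherubini, A. Fazzari, A. Granville, V. Kala, and P. Yatsyna,
\emph{Consecutive real quadratic fields with large class numbers}, arXiv:2111.11549.
\bibitem{CL} H. Cohen and H. W. Lenstra Jr., \emph{Heuristics on class groups of
number fields}, Lecture Notes in Math. 1068, Springer, 1984.
\bibitem{CM2} H. Cohen and J. Martinet, \emph{Class groups of number fields:
numerical heuristics}, Math. Comp. 48 (1987).
\bibitem{CM} H. Cohen and J. Martinet, \emph{\'Etude heuristique des groupes de
classes des corps de nombres}, J. Reine Angew. Math. 404 (1990).
\bibitem{FLN} C. Frei, D. Loughran, and R. Newton, \emph{The Hasse norm principle for
abelian extensions}, Amer. J. Math. 140 (2018).
\bibitem{HB} D. R. Heath-Brown, \emph{The divisor function at consecutive integers},
Mathematika 31 (1984).
\bibitem{KM} J. Kl\"uners and G. Malle, \emph{A database for field extensions of the
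rationals}, LMS J. Comput. Math. 4 (2001).
\bibitem{KP} P. Koymans and C. Pagano, \emph{Hilbert's tenth problem via additive
combinatorics}, arXiv:2412.01768.
\bibitem{KN} D. Kriz and A. C. Nordentoft, \emph{Horizontal $p$-adic $L$-functions},
arXiv:2310.20678.
\bibitem{Maynard} J. Maynard, \emph{Dense clusters of primes in subsets}, Compos.
Math. 152 (2016).
\bibitem{NSW} J. Neukirch, A. Schmidt, and K. Wingberg, \emph{Cohomology of number
fields}, 2nd ed., Springer, 2008.
\bibitem{Schanuel} S. H. Schanuel, \emph{An extension of Chevalley's theorem to
congruences modulo prime powers}, J. Number Theory 6 (1974).
\bibitem{Smith} A. Smith, \emph{The distribution of $\ell^\infty$-Selmer groups in
degree $\ell$ twist families I}, arXiv:2207.05674.
\bibitem{Stevenhagen} P. Stevenhagen, \emph{R\'edei-matrices and applications}, London
Math. Soc. Lecture Note Ser. 215, Cambridge Univ. Press, 1995.
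\bibitem{Washington} L. C. Washington, \emph{Introduction to cyclotomic fields}, 2nd
ed., Springer, 1997.
\bibitem{Wright} D. J. Wright, \emph{Distribution of discriminants of abelian
extensions}, Proc. London Math. Soc. 58 (1989).
\end{thebibliography}
\end{document}
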